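\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Oscillatory sparse domination without kernel regularity}
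\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the linear operators that admit a sparse bound with mean oscillations in both entries. Such a bound holds if and only if the ordinary sparse bound holds and the operator and its adjoint pass a test on Lipschitz bumps. No kernel is assumed, and the result covers all admissible pairs of exponents and oscillations of every polynomial order. The sparse family can be chosen independently of the dual function. The theorem applies in particular to Dini kernels and to rough homogeneous kernels. For Calder\'on--Zygmund operators with unbounded $T1$, we identify the best coefficient of the mixed term as the distance from $T1$ to $L^\infty$.
\end{abstract}
\maketitle

\section{Introduction}

A family $\cS$ of cubes in $\R^d$ is $\eta$-sparse if its members $Q$ contain disjoint sets $E_Q$ with $|E_Q|\geq\eta|Q|$. When $\eta$ is not mentioned, we take $\eta=1/2$. The control of Calder\'on--Zygmund operators by averages over such families goes back to Lerner \cite{L13}. It was made pointwise by Conde-Alonso and Rey \cite{CR} and by Lerner and Nazarov \cite{LN}, and extended to Dini kernels by Lacey \cite{Lac}; see also \cite{HRT,L16}. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} obtained bilinear sparse bounds for rough kernels.

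Several recent works replace the averages by the smaller quantities
\[
\Omega(f;Q):=\ave{|f-\ave f_Q|}_Q,\qquad\text{where }\ave f_Q:=|Q|^{-1}\int_Qf.
\]
Benea and Bernicot \cite{BB} did so for a class of operators with $T1=0$. Lerner \cite{L26} proved $|Tf|\lesssim\sum_{Q\in\cS}\Omega(f;Q)1_Q$ for all Calder\'on--Zygmund operators with a Dini kernel and $T1=0$. For H\"older kernels and $T1\in L^\infty$, Di Plinio \cite{DP} obtained a pointwise bound by percentile oscillations modulo polynomials, building on the cancellative bounds of Conde-Alonso, Lorist and Rey \cite{CLR}. These estimates involve oscillations of the input only. Both entries were treated by J.~Li \cite{Li}, who proved for H\"older kernels that
\begin{equation}\label{eq:Li}
\begin{split}
|\ave{Tf,g}|\lesssim\sum_{Q\in\cS}|Q|\Big(\Omega(f;Q)\Omega(g;Q)&+\|T1\|_{\BMO}\ave{|f|}_Q\Omega(g;Q)\\
&+\|T^*1\|_{\BMO}\Omega(f;Q)\ave{|g|}_Q\Big),
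\end{split}
\end{equation}
with $\cS$ depending on $f$ and $g$. He also showed that the first term suffices exactly when $T1,T^*1\in L^\infty$. His proof uses the dyadic representation theorem and pays a factor $k+1$ for shifts of complexity $k$, so it does not reach general Dini kernels.

We show that regularity of the kernel plays no role in this improvement. To state the result, let $\cP_m$ be the space of polynomials of degree less than $m$, with $\cP_0=\{0\}$, and put
\[
\ave f_{p,Q}:=\ave{|f|^p}_Q^{1/p},\qquad
\Omega^m_p(f;Q):=\min_{\pi\in\cP_m}\ave{f-\pi}_{p,Q}.
\]
Thus $\Omega_p^m$ decreases with $m$, $\Omega^0_p$ is the $L^p$ average, and $\Omega_1^1\leq\Omega\leq2\Omega^1_1$. Define
\[
\Sp^{m,n}_{p,q}(f,g):=\sup_{\cS\text{ sparse}}\ \sum_{Q\in\cS}|Q|\,\Omega^m_p(f;Q)\,\Omega^n_q(g;Q).
\]
For a linear operator $T:L^\infty_c(\R^d)\to L^1_{\rm loc}(\R^d)$, let $\|T\|^{m,n}_{p,q}\in[0,\infty]$ be the least constant $C$ such that
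\[
|\ave{Tf,g}|\leq C\,\Sp^{m,n}_{p,q}(f,g)\qquad\text{for all }f,g\in L^\infty_c(\R^d).
\]
The ordinary $(p,q)$ sparse bound is the statement $\|T\|^{0,0}_{p,q}<\infty$. Only the range $1/p+1/q>1$ is of interest, since otherwise large cubes make these forms infinite.

Let $\cB(Q)$ be the set of functions on $\R^d$ that vanish outside $Q$ and have Lipschitz constant at most $1/\ell(Q)$. We denote by $\tau_q(T)$ and $\tau_p(T^*)$ the least constants such that
\[
|\ave{T\phi,h}|\leq\tau_q(T)|Q|\ave h_{q,Q},\qquad
|\ave{Th,\phi}|\leq\tau_p(T^*)|Q|\ave h_{p,Q}
\]
for all cubes $Q$, all $\phi\in\cB(Q)$ and all bounded $h$ vanishing outside $Q$. In particular, $\tau_1(T)$ is the supremum of the norms $\|T\phi\|_{L^\infty(Q)}$.

\begin{thm}\label{thm:main}
Let $1\leq p,q<\infty$ satisfy $1/p+1/q\geq1+\delta$ for some $\delta>0$, and let $m,n\geq1$. For every linear operator $T:L^\infty_c\to L^1_{\rm loc}$,
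\begin{align*}
\|T\|^{m,n}_{p,q}&\asymp\|T\|^{0,0}_{p,q}+\tau_q(T)+\tau_p(T^*),\\
\|T\|^{m,0}_{p,q}&\asymp\|T\|^{0,0}_{p,q}+\tau_q(T),\\
\|T\|^{0,n}_{p,q}&\asymp\|T\|^{0,0}_{p,q}+\tau_p(T^*).
\end{align*}
Moreover, $\tau_q(T)\lesssim q'\|T\|^{0,0}_{p,q}$ if $q>1$, and $\tau_p(T^*)\lesssim p'\|T\|^{0,0}_{p,q}$ if $p>1$. The implicit constants depend only on $d,m,n,\delta$.
\end{thm}

So every sparse bound with $p,q>1$ improves automatically. When an exponent equals one, the only obstruction is the action of $T$ or $T^*$ on a single bump. Our second result turns the bilinear estimate into an expansion of $Tf$. The dyadic lattices $\cD_j$ are fixed in Section \ref{sec:prel}.

\begin{thm}\label{thm:atoms}
Let $1\leq p,q<\infty$ with $1/p+1/q>1$, let $m,n\geq0$ with $m+n\geq1$, and suppose that $\|T\|^{m,n}_{p,q}<\infty$. For every $f\in L^\infty_c$ there are sparse families $\cS_j\subset\cD_j$ and functions $a_Q$ vanishing outside $Q$ such that
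\begin{equation}\label{eq:atoms}
Tf=\sum_{j=1}^{3^d}\sum_{Q\in\cS_j}\Omega^m_p(f;Q)\,a_Q,
\end{equation}
where $\ave{a_Q}_{q',Q}\leq C_d\|T\|^{m,n}_{p,q}$ and $\int a_Q\pi=0$ for all $\pi\in\cP_n$. The series converges absolutely almost everywhere, and in $L^r$ for $p<r<q'$.
\end{thm}

Here $\ave{a}_{\infty,Q}=\|a\|_{L^\infty(Q)}$. Pairing \eqref{eq:atoms} with $g$ gives back the bilinear bound, now with families that do not depend on $g$. For $q=1$, taking absolute values gives a pointwise bound.

We next return to \eqref{eq:Li}. By a singular integral operator we mean an $L^2$ bounded operator whose kernel satisfies the size and H\"ormander conditions; see Definition \ref{def:sio}, where the constant $C_T$ is also defined. We omit the subscripts when $p=q=1$.

\begin{thm}\label{thm:sio}
Let $T$ be a singular integral operator with $\|T\|^{0,0}<\infty$, for example one with a Dini kernel. Let $m,n\geq1$, and consider the estimate
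\begin{equation}\label{eq:three}
|\ave{Tf,g}|\leq A\,\Sp^{m,n}(f,g)+B_1\Sp^{0,n}(f,g)+B_2\Sp^{m,0}(f,g),\qquad f,g\in L^\infty_c.
\end{equation}
\begin{enumerate}
\item If $T1=u_1+v_1$ and $T^*1=u_2+v_2$ with $u_i\in L^\infty$, then \eqref{eq:three} holds with
\[
A\lesssim C_T+\|T\|^{0,0}+\|u_1\|_\infty+\|u_2\|_\infty,\qquad B_i\lesssim\|v_i\|_{\BMO}.
\]
\item If \eqref{eq:three} holds with finite constants, then
\[
\dist_{\BMO}(T1,L^\infty)\lesssim B_1,\qquad\dist_{\BMO}(T^*1,L^\infty)\lesssim B_2.
\]
Moreover, $B_1=0$ forces $T1\in L^\infty$, and $B_2=0$ forces $T^*1\in L^\infty$.
\end{enumerate}
The implicit constants depend only on $d,m,n$.
\end{thm}

The hypothesis $\|T\|^{0,0}<\infty$ is necessary for \eqref{eq:three}. The case $u_1=u_2=0$, $m=n=1$ contains \eqref{eq:Li}: by Lemma \ref{lem:dyadic}, one dyadic sparse family captures the largest of the three terms up to a constant. We record the consequences for two classes of kernels.

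\begin{cor}\label{cor:dini}
Let $T$ be a singular integral operator with a Dini kernel, and let $m,n\geq1$. The following are equivalent:
\begin{enumerate}
\item $T1,T^*1\in L^\infty$;
\item $\|T\|^{m,n}<\infty$;
\item for every $f\in L^\infty_c$, the expansion \eqref{eq:atoms} holds with $p=1$, with $a_Q$ orthogonal to $\cP_n$, and with $|a_Q|\leq C1_Q$ for a constant $C$ independent of $f$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:rough}
Let $d\geq2$, let $\Theta\in L^\infty(S^{d-1})$ have mean zero, and let $T_\Theta$ be the principal value convolution with $\Theta(x/|x|)|x|^{-d}$. For $1<p\leq2$ and $m,n\geq0$,
\[
\|T_\Theta\|^{m,n}_{1,p}+\|T_\Theta\|^{m,n}_{p,1}\leq C_{d,m,n}\,p'\,\|\Theta\|_\infty .
\]
Moreover, if $f\in\BMO$ vanishes outside a cube $R$, then
\[
\ave{T_\Theta f}_{s,R}\leq C_d\,s\,\|\Theta\|_\infty\|f\|_{\BMO},\qquad 2\leq s<\infty.
\]
\end{cor}

The last inequality extends the local $\BMO\to\exp L$ estimate of \cite{Li} to rough kernels. Our results do not contain the one-sided percentile bound of \cite{DP}. Remark \ref{rem:perc} shows that this further refinement is false in the two-sided setting of Corollary \ref{cor:dini}.

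The main step is Lemma \ref{lem:off}. It recovers from the sparse bound itself the off-diagonal estimate for which kernel regularity is normally used. Its proof relies on the classical decoupling by random subsets, as in \cite{BT}. Several other ingredients also have earlier sources. We subtract local constants or polynomials during a stopping argument as in \cite{BB,L26,DP}, and use Whitney partitions of unity as in Hardy space theory \cite[Chapter III]{St}. Tests on bumps appear in the $T1$ theorem of \cite[Chapter VII]{St}, and $L^\infty$ tests on cutoffs appear in \cite{L26,DP,Li}. Other self-improvements of sparse bounds were found by Lorist and Nieraeth \cite{LoN} and by Laukkarinen and Lorist \cite{LL}. The latter paper also draws pointwise conclusions from a local bilinear hypothesis. A link between sparse and atomic decompositions was observed in \cite{BB}.

Section \ref{sec:prel} collects notation and elementary estimates. Theorems \ref{thm:main} and \ref{thm:atoms} are proved in Section \ref{sec:main}. Section \ref{sec:app} contains the proofs of Theorem \ref{thm:sio} and the corollaries, followed by some examples.

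\section{Preliminaries}\label{sec:prel}

Cubes have sides parallel to the axes, and $c_Q$ is the center of $Q$. Except in the definition of $T_\Theta$, distances are measured in the maximum norm. The pairing $\ave{f,g}=\int fg$ is bilinear, and $T^*$ is the transpose. We write $M_pf(x)=\sup_{Q\ni x}\ave f_{p,Q}$ and $M=M_1$; these functions are lower semicontinuous. The exponents $p,q$ are as in Theorem \ref{thm:main}, and implicit constants depend only on $d,m,n,\delta$ unless stated otherwise.

\subsection{Sparse forms and dyadic lattices}
By the three lattice theorem \cite[Theorem 3.1]{LN}, there are dyadic lattices $\cD_1,\dots,\cD_{3^d}$ such that each cube $Q$ lies in a cube of side at most $3\ell(Q)$ from one of them. As in \cite{LN}, every compact set lies in some cube of each lattice.

\begin{lem}\label{lem:dyadic}
If $\cS$ is sparse and $1\leq\kappa\leq4$, then
\[
\sum_{Q\in\cS}|Q|\Omega_p^m(f;\kappa Q)\Omega_q^n(g;\kappa Q)
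\leq C_d\max_j\sup_{\substack{\cS'\subset\cD_j\\ \text{sparse}}}\sum_{Q\in\cS'}|Q|\Omega_p^m(f;Q)\Omega_q^n(g;Q).
\]
\end{lem}

\begin{proof}
Enclose $\kappa Q$ in a cube $\widetilde Q\in\bigcup_j\cD_j$ of side at most $12\ell(Q)$. The oscillations on $\kappa Q$ are at most $12^d$ times those on $\widetilde Q$. The map $Q\mapsto\widetilde Q$ is at most $2\cdot12^d$ to one, and its image is $\frac12 12^{-d}$-sparse. Finally, an $\eta$-sparse subfamily of a dyadic lattice is a union of $C_\eta$ families that are $\frac12$-sparse \cite[Section 6]{LN}.
\end{proof}

Fix $r$ with $p<r<q'$. Sparseness and the maximal theorem give
\begin{equation}\label{eq:Lr}
\Sp^{m,n}_{p,q}(f,g)\leq\Sp^{0,0}_{p,q}(f,g)\leq2\int M_pf\,M_qg\leq C_{d,p,q,r}\|f\|_r\|g\|_{r'}.
\end{equation}
Hence an operator with a sparse bound is bounded on $L^r$. We use this fact only to justify limits.

\begin{lem}\label{lem:local}
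Let $f,g$ be bounded and vanish outside a cube $Q$, let $\phi\in\cB(Q)$, and let $\cS$ be sparse. Then
\begin{align}
\sum_{R\in\cS,\ \ell(R)>\ell(Q)}|R|\ave f_{p,R}\ave g_{q,R}&\lesssim|Q|\ave f_{p,Q}\ave g_{q,Q},\label{eq:large}\\
\Sp^{0,0}_{p,q}(\phi,g)&\lesssim\int_{3Q}M_qg,\label{eq:bump0}\\
\Sp^{1,0}_{p,q}(\phi,g)&\lesssim|Q|\ave g_{q,Q}.\label{eq:bump1}
\end{align}
\end{lem}

\begin{proof}
For $k\in\mathbb Z$, let $\cS_k$ consist of the cubes $R\in\cS$ that meet $Q$ and satisfy $2^{k}\ell(Q)<\ell(R)\leq2^{k+1}\ell(Q)$. By sparseness, a given cube of side at most $2^{k+1}\ell(Q)$ meets at most $2\cdot6^d$ members of $\cS_k$. Thus $\cS_k$ has bounded overlap, and it has bounded cardinality when $k\geq0$. In that case each of its members contributes at most $2^{-kd\delta}|Q|\ave f_{p,Q}\ave g_{q,Q}$ to \eqref{eq:large}, which proves that estimate.

Since $|\phi|\leq1$ and $|Q|\ave g_{q,Q}\leq\int_QM_qg$, it remains to consider $k<0$ in the other two estimates. These cubes lie in $3Q$, and $|R|\ave g_{q,R}\leq2\int_{E_R}M_qg$ gives \eqref{eq:bump0}. For $R\in\cS_k$ we also have $\Omega^1_p(\phi;R)\leq2^{k+1}$. By H\"older's inequality and bounded overlap,
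\[
\sum_{R\in\cS_k}|R|\ave g_{q,R}\leq\Big(\sum_{R\in\cS_k}|R|\Big)^{1/q'}\Big(\sum_{R\in\cS_k}\int_R|g|^q\Big)^{1/q}\lesssim|Q|\ave g_{q,Q}.
\]
Summing over $k<0$ gives \eqref{eq:bump1}.
\end{proof}

\subsection{Whitney cubes and polynomials}
For a bounded open set $U$, let $\cW(U)$ be the family of maximal standard dyadic cubes $P$ with $\dist(P,U^c)\geq10\ell(P)$. These cubes partition $U$. By maximality, $\dist(x,U^c)\leq22\ell(P)$ on $P$. Therefore $50P$ meets $U^c$, and
\begin{equation}\label{eq:whitney}
8\ell(P)\leq\dist(x,U^c)\leq24\ell(P),\qquad x\in5P.
\end{equation}
In particular $5P\subset U$, and if $5P$ meets $5P'$, then $\ell(P')\leq3\ell(P)$. So each $5P$ meets boundedly many others. By greedy coloring, $\cW(U)$ splits into $C_d$ \emph{color classes}, in each of which the cubes $5P$ are disjoint.

Choose a smooth partition of unity and smooth cutoffs such that
\[
\sum_{P\in\cW(U)}\theta_P=1_U,\quad 0\leq\theta_P\leq1_{2P},\quad 1_{3P}\leq\psi_P\leq1_{4P},\quad|\nabla\theta_P|+|\nabla\psi_P|\leq\frac{C_d}{\ell(P)}.
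\]
We also need the following consequence of the equivalence of norms in finite dimension:
\begin{equation}\label{eq:poly}
\sup_Q\big(|\pi|+\ell(Q)|\nabla\pi|\big)\lesssim\ave\pi_{1,Q},\qquad\pi\in\cP_m\cup\cP_n.
\end{equation}

\subsection{Singular integral operators}
\begin{defn}\label{def:sio}
An $L^2$ bounded operator $T$ is a \emph{singular integral operator} if $\ave{Tf,g}=\iint K(x,y)f(y)g(x)\ud y\ud x$ for $f,g\in L^\infty_c$ with disjoint supports, where both $K$ and its transpose satisfy
\[
|K(x,y)|\leq\frac{C_K}{|x-y|^d},\qquad
\sup_Q\sup_{x,x'\in Q}\int_{(3Q)^c}|K(x,y)-K(x',y)|\ud y\leq C_K.
\]
We put $C_T=C_K+\|T\|_{L^2\to L^2}$. The kernel is \emph{Dini} if both $K$ and its transpose satisfy
\[
|K(x,y)-K(x',y)|\leq\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^d},\qquad|x-x'|\leq\tfrac12|x-y|,
\]
for a modulus of continuity $\omega$ with $[\omega]:=\int_0^1\omega(t)\ud t/t<\infty$.
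\end{defn}

For Dini kernels one has $\|T\|^{0,0}\lesssim C_T+[\omega]$, by \cite{Lac,HRT,L16}. For any singular integral operator, $T1$ is defined modulo constants by
\begin{equation}\label{eq:T1}
T1=T1_{3Q}+\int_{(3Q)^c}\big(K(\cdot,y)-K(c_Q,y)\big)\ud y+\text{const}\qquad\text{on each cube }Q,
\end{equation}
and $\|T1\|_{\BMO}\lesssim C_T$.

We use two classical results. First, for $v\in\BMO$, the paraproduct $\Pi_v$ of David and Journ\'e \cite{DJ} is a singular integral operator with $\omega(t)\lesssim\|v\|_{\BMO}\,t$, and
\begin{equation}\label{eq:para}
\Pi_v1=v,\qquad\Pi_v^*1=0,\qquad C_{\Pi_v}+\|\Pi_v\|^{0,0}\lesssim\|v\|_{\BMO}.
\end{equation}
The second is the theorem of Garnett and Jones.

\begin{thm}[\cite{GJ}]\label{thm:GJ}
Let $b\in\BMO$ and $\varepsilon>0$. Suppose that there is $t_1$ such that
\[
|\{x\in Q:|b-\ave b_Q|>t\}|\leq e^{-t/\varepsilon}|Q|
\]
for all cubes $Q$ and all $t>t_1$. Then $\dist_{\BMO}(b,L^\infty)\leq C_d\,\varepsilon$.
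\end{thm}

\section{Self-improvement of sparse bounds}\label{sec:main}

\subsection{The off-diagonal estimate}
\begin{lem}\label{lem:off}
Suppose that $N:=\|T\|^{0,0}_{p,q}<\infty$. Let $U$ be a bounded open set, and let $F,G$ be bounded functions vanishing outside a cube $Q$. Assume that
\[
\ave F_{p,Q}\leq\alpha,\quad\ave G_{q,Q}\leq\beta,\qquad\text{and}\qquad M_pF\leq\alpha,\quad M_qG\leq\beta\quad\text{on }U^c.
\]
Then
\[
\Big|\ave{TF,G}-\sum_{P\in\cW(U)}\ave{T(F\psi_P),G\theta_P}\Big|\lesssim N\alpha\beta|Q|.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Lr}, the terms of the series are $O(|P|)$, so it converges absolutely.

Call a pair of measurable functions $u,v:\R^d\to[0,1]$ \emph{separated} if $100R$ meets $U^c$ for every cube $R$ that meets both $\{u\neq0\}$ and $\{v\neq0\}$. For such a pair,
\begin{equation}\label{eq:sep}
|\ave{T(Fu),Gv}|\lesssim N\alpha\beta|Q|.
\end{equation}
Indeed, every cube $R$ satisfies $\ave{Fu}_{p,R}\ave{Gv}_{q,R}\leq100^{2d}\alpha\beta$, since either the product vanishes or $100R$ meets $U^c$. In a sparse family, the cubes that meet $Q$ and have side at most $\ell(Q)$ have total measure at most $2|3Q|$. The larger cubes are handled by \eqref{eq:large}. This proves \eqref{eq:sep}.

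The pair $(1,1_{U^c})$ is separated, and by dominated convergence
\[
\ave{TF,G}=\ave{TF,G1_{U^c}}+\sum_{P\in\cW(U)}\ave{TF,G\theta_P}.
\]
It therefore suffices to prove $|X|\lesssim N\alpha\beta|Q|$, where
\[
X:=\sum_{P\in\mathcal V}\ave{T(F(1-\psi_P)),G\theta_P}
\]
and $\mathcal V$ is any finite subfamily of one color class. For $\cA\subset\mathcal V$, set
\[
u_\cA=1-\sum_{P\in\cA}\psi_P,\qquad v_\cA=\sum_{P\in\cA}\theta_P,\qquad D(\cA)=\ave{T(Fu_\cA),Gv_\cA}.
\]
Since the cubes $5P$ are disjoint, $u_\cA$ and $v_\cA$ take values in $[0,1]$, and $u_\cA=0$ on $3P$ for each $P\in\cA$. If a cube $R$ meets both $\{u_\cA\neq0\}$ and $\{v_\cA\neq0\}$, then for some $P\in\cA$ it contains a point $x\in2P$ and a point outside $3P$. Hence $\ell(R)\geq\ell(P)/2$, and \eqref{eq:whitney} gives $\dist(x,U^c)\leq48\ell(R)$. So the pair is separated, and
\[
|D(\cA)|\lesssim N\alpha\beta|Q|\qquad\text{for every }\cA\subset\mathcal V.
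\]
Now put each $P\in\mathcal V$ in $\cA$ independently with probability $1/2$, and let
\[
Y:=\sum_{P,P'\in\mathcal V,\ P\neq P'}\ave{T(F\psi_{P'}),G\theta_P}.
\]
Expanding $D$ gives $D(\mathcal V)=X-Y$ and $\mathbb E D(\cA)=X/2-Y/4$. Thus $X=4\,\mathbb ED(\cA)-D(\mathcal V)$, and the required bound follows.
\end{proof}

\subsection{The stopping construction}
\begin{prop}\label{prop:upper}
For all $m,n\geq0$, we have $\|T\|^{m,n}_{p,q}\lesssim\Gamma$, where
\[
\Gamma:=\|T\|^{0,0}_{p,q}+\tau_q(T)+\tau_p(T^*),
\]
with the term $\tau_q(T)$ omitted if $m=0$ and the term $\tau_p(T^*)$ omitted if $n=0$.
\end{prop}

\begin{proof}
Assume that $\Gamma<\infty$ and fix $f,g\in L^\infty_c$. For each cube $Q$, choose $\pi_Q\in\cP_m$ and $\sigma_Q\in\cP_n$ with
\[
\alpha_Q:=\Omega^m_p(f;4Q)=\ave{f-\pi_Q}_{p,4Q},\qquad
\beta_Q:=\Omega^n_q(g;4Q)=\ave{g-\sigma_Q}_{q,4Q}.
\]
By minimality and \eqref{eq:poly},
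\begin{equation}\label{eq:pibound}
\sup_{4Q}|\pi_Q|\lesssim\ave f_{p,4Q},\qquad\sup_{4Q}|\sigma_Q|\lesssim\ave g_{q,4Q}.
\end{equation}

\textbf{Step 1: the sparse family.} For a constant $C_0\geq8^d$, define the open set
\[
H_Q=\{M_p((f-\pi_Q)1_{4Q})>C_0\alpha_Q\}\cup\{M_q((g-\sigma_Q)1_{4Q})>C_0\beta_Q\}.
\]
A cube that meets both $4Q$ and $(5Q)^c$ has side at least $\ell(Q)/2$, so $H_Q\subset5Q$. The weak type $(1,1)$ of $M$ gives $|H_Q|\leq C_dC_0^{-1}|Q|$. Let $t$ be large, and define
\[
U_0=(-t,t)^d,\qquad\cW_k=\cW(U_k),\qquad U_{k+1}=\bigcup_{Q\in\cW_k}H_Q\subset U_k.
\]
For $Q\in\cW_k$, only boundedly many sets $H_{Q'}$ with $Q'\in\cW_k$ meet $5Q$, and these cubes $Q'$ are comparable in size to $Q$. We can thus fix $C_0=C_0(d)$ so that
\begin{equation}\label{eq:half}
|U_{k+1}\cap5Q|\leq\tfrac12|Q|,\qquad Q\in\cW_k.
\end{equation}
It follows that $|U_k|\leq2^{-k}|U_0|$ and that no cube belongs to two generations. The sets $E_Q=Q\setminus U_{k+1}$, $Q\in\cW_k$, show that $\bigcup_k\cW_k$ is sparse.

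For $Q\in\cW_k$, write $P\prec Q$ if $P\in\cW_{k+1}$ and $2P$ meets $2Q$. We claim that
\begin{equation}\label{eq:nest}
P\prec Q\quad\Longrightarrow\quad\ell(P)\leq\ell(Q)/16\ \text{ and }\ 4P\subset3Q.
\end{equation}
Take $x\in2P\cap2Q$. By \eqref{eq:half}, the cube with center $x$ and side $\ell(Q)$ is not contained in $U_{k+1}$. So \eqref{eq:whitney} gives $8\ell(P)\leq\ell(Q)/2$. Every point of $4P$ is within $3\ell(P)$ of $x$, and the claim follows.

\textbf{Step 2: passing to the next generation.} For $Q\in\cW_k$, let $\theta_Q,\psi_Q$ be the functions associated with $\cW_k$, and set
\[
F_Q=(f-\pi_Q)\psi_Q,\qquad G_Q=(g-\sigma_Q)\theta_Q.
\]
Since $H_Q\subset U_{k+1}$, Lemma \ref{lem:off} applies with the cube $4Q$, the set $U_{k+1}$, and the constants $C_0\alpha_Q$, $C_0\beta_Q$. It gives
\begin{equation}\label{eq:step1}
\Big|\ave{TF_Q,G_Q}-\sum_{P\prec Q}\ave{T(F_Q\psi_P),G_Q\theta_P}\Big|\lesssim\Gamma\alpha_Q\beta_Q|Q|.
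\end{equation}
Let $P\prec Q$. By \eqref{eq:nest}, $\psi_Q=1$ on $4P$. Hence
\begin{align*}
F_Q\psi_P&=F_P+\phi,&\phi&:=(\pi_P-\pi_Q)\psi_P,\\
G_Q\theta_P&=G_P\theta_Q+\widetilde\phi,&\widetilde\phi&:=(\sigma_P-\sigma_Q)\theta_P\theta_Q,
\end{align*}
and therefore
\begin{equation}\label{eq:algebra}
\ave{T(F_Q\psi_P),G_Q\theta_P}-\ave{TF_P,G_P\theta_Q}=\ave{T\phi,G_Q\theta_P}+\ave{TF_P,\widetilde\phi}.
\end{equation}
The cube $50P$ contains a point outside $H_Q$, and $4P\subset4Q$. Together with the minimality of $\pi_P$ and $\sigma_P$, this gives
\[
\ave{f-\pi_P}_{p,4P}\leq\ave{f-\pi_Q}_{p,4P}\lesssim\alpha_Q,\qquad
\ave{g-\sigma_P}_{q,4P}\leq\ave{g-\sigma_Q}_{q,4P}\lesssim\beta_Q.
\]
In particular $\ave{F_P}_{p,4P}\lesssim\alpha_Q$ and $\ave{G_Q\theta_P}_{q,4P}\lesssim\beta_Q$. Applying \eqref{eq:poly} to $\pi_P-\pi_Q$ and $\sigma_P-\sigma_Q$ on $4P$, and using $\ell(P)\leq\ell(Q)$, we also get
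\[
\phi\in C\alpha_Q\cB(4P),\qquad\widetilde\phi\in C\beta_Q\cB(4P).
\]
Note that $\phi=0$ if $m=0$, and $\widetilde\phi=0$ if $n=0$. By the testing conditions on $4P$, the right side of \eqref{eq:algebra} is $O(\Gamma\alpha_Q\beta_Q|P|)$. The cubes $P\prec Q$ are disjoint and lie in $3Q$, so \eqref{eq:step1} yields
\begin{equation}\label{eq:step2}
\Big|\ave{TF_Q,G_Q}-\sum_{P\prec Q}\ave{TF_P,G_P\theta_Q}\Big|\lesssim\Gamma\alpha_Q\beta_Q|Q|.
\end{equation}

\textbf{Step 3: summation.} Let $L_k=\sum_{Q\in\cW_k}\ave{TF_Q,G_Q}$. By \eqref{eq:Lr} and \eqref{eq:pibound}, there is a constant $C'$, independent of the cubes, such that $|\ave{TF_Q,G_Q}|\leq C'|Q|$ and $|\ave{TF_P,G_P\theta_Q}|\leq C'|P|$. Thus $|L_k|\leq C'|U_k|\to0$, and the double sum over $Q\in\cW_k$ and $P\prec Q$ converges absolutely.

For $P\in\cW_{k+1}$ we have $2P\subset U_k$, so the finitely many $\theta_Q$ with $P\prec Q$ add up to one on $2P$. Summing \eqref{eq:step2} over $Q\in\cW_k$ therefore gives
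\[
|L_k-L_{k+1}|\lesssim\Gamma\sum_{Q\in\cW_k}\alpha_Q\beta_Q|Q|.
\]
We sum over $k$ and apply Lemma \ref{lem:dyadic} to obtain
\begin{equation}\label{eq:L0}
|L_0|\lesssim\Gamma\,\Sp^{m,n}_{p,q}(f,g),\qquad\text{uniformly in }t.
\end{equation}

\textbf{Step 4: the first generation.} Let $Q_0$ be a cube containing the supports of $f$ and $g$. If $Q\in\cW_0$ and $4Q$ misses $Q_0$, then $F_Q=0$ by \eqref{eq:pibound}, and $g\theta_Q=0$. For large $t$, the remaining cubes of $\cW_0$ have $\ell(Q)\asymp t$ by \eqref{eq:whitney}, so there are boundedly many of them. For these cubes, \eqref{eq:pibound} gives
\[
\|\pi_Q\psi_Q\|_r\lesssim t^{d/r-d/p}\|f\|_p,\qquad\|\sigma_Q\theta_Q\|_{r'}\lesssim t^{d/r'-d/q}\|g\|_q.
\]
Both bounds tend to zero as $t\to\infty$, because $r>p$ and $r'>q$. Moreover, if $t$ is large and $g\theta_Q\neq0$, then $Q_0\subset3Q$, so $f\psi_Q=f$. By \eqref{eq:Lr},
\[
L_0=\sum_{Q\in\cW_0}\ave{T(f\psi_Q),g\theta_Q}+o(1)=\ave{Tf,g}+o(1).
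\]
Letting $t\to\infty$ in \eqref{eq:L0} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The upper bounds are given by Proposition \ref{prop:upper}. In the other direction, $\Sp^{m,n}_{p,q}\leq\Sp^{0,0}_{p,q}$ implies $\|T\|^{0,0}_{p,q}\leq\|T\|^{m,n}_{p,q}$ for all $m,n\geq0$. If $m\geq1$, then $\Sp^{m,n}_{p,q}\leq\Sp^{1,0}_{p,q}$, and \eqref{eq:bump1} gives $\tau_q(T)\lesssim\|T\|^{m,n}_{p,q}$.

If $q>1$ and $h$ vanishes outside $Q$, Kolmogorov's inequality gives
\[
\int_{3Q}M_qh\leq C_d\,q'|Q|\ave h_{q,Q}.
\]
Hence $\tau_q(T)\lesssim q'\|T\|^{0,0}_{p,q}$ by \eqref{eq:bump0}. The estimates for $\tau_p(T^*)$ follow by exchanging the two entries in Lemma \ref{lem:local}. \qed

\subsection{Proof of Theorem \ref{thm:atoms}}
Normalize $\|T\|^{m,n}_{p,q}=1$, fix $f$, and write $w_Q=\Omega^m_p(f;Q)$. Let $\mathscr D$ be the disjoint union of the lattices $\cD_j$.

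\textbf{Step 1: an expansion over all dyadic cubes.} Let $X_Q$ be the space of functions in $L^{q'}(Q)$ that are orthogonal to $\cP_n$, extended by zero outside $Q$. It is the dual of $L^q(Q)/\cP_n$, and we give it the weak-$*$ topology. Let $\mathcal K$ be the set of $b=(b_Q)\in\prod_{Q\in\mathscr D}X_Q$ for which the numbers $\lambda_Q=\ave{b_Q}_{q',Q}$ satisfy
\begin{equation}\label{eq:carleson}
\sum_{R\in\cD_j,\ R\subset Q}\lambda_R|R|\leq2|Q|\qquad\text{for all }j\text{ and all }Q\in\cD_j.
\end{equation}
This set is convex. It is compact by the theorems of Alaoglu and Tychonoff, since $\lambda_Q\leq2$ and dual norms are weak-$*$ lower semicontinuous. For any numbers $\gamma_Q\geq0$, \eqref{eq:carleson} and the layer cake formula give
\begin{equation}\label{eq:embed}
\sum_{Q\in\mathscr D}\lambda_Q|Q|\gamma_Q\leq2\cdot3^d\int\sup_{Q\in\mathscr D}\gamma_Q1_Q.
\end{equation}
Taking $\gamma_Q=w_Q\ave g_{q,Q}$ and using the last inequality of \eqref{eq:Lr}, we see that $\sum_Qw_Q|b_Q|$ is bounded in $L^r$, uniformly on $\mathcal K$, for each $p<r<q'$. So $\Phi(b):=\sum_Qw_Qb_Q$ converges absolutely almost everywhere and in $L^r$.

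We claim that $\Phi$ is continuous from $\mathcal K$ to $L^r$ with its weak topology. Fix $g\in L^{r'}$, and now let $\gamma_Q=w_Q\Omega^n_q(g;Q)$. Then
\[
w_Q|\ave{b_Q,g}|\leq\lambda_Q|Q|\gamma_Q,\qquad\gamma_Q1_Q\leq M_pf\,M_qg\in L^1.
\]
In particular $\gamma_Q\to0$ as $\ell(Q)\to\infty$. Since $m+n\geq1$, Lebesgue's differentiation theorem shows that $\gamma_Q\to0$ as $Q$ shrinks to $x$, for almost every $x$. Hence $\sup_{Q\notin\mathcal F}\gamma_Q1_Q\to0$ in $L^1$ as the finite sets $\mathcal F$ increase to $\mathscr D$. By \eqref{eq:embed}, the series $\sum_Qw_Q\ave{b_Q,g}$ converges uniformly on $\mathcal K$, which proves the claim. Thus $\Phi(\mathcal K)$ is a closed convex subset of $L^r$.

Given $g$ and a sparse family $\cS\subset\cD_j$, choose for $Q\in\cS$ a function $b_Q\in X_Q$ with $\lambda_Q\leq1$ and $\ave{b_Q,g}=|Q|\Omega_q^n(g;Q)$. Set $b_Q=0$ for the other cubes. Then $b\in\mathcal K$, so Lemma \ref{lem:dyadic} gives
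\[
|\ave{Tf,g}|\leq C_d\sup_{b\in\mathcal K}\operatorname{Re}\ave{\Phi(b),g}.
\]
This holds for $g\in L_c^\infty$, and by density for $g\in L^{r'}$. By the Hahn--Banach separation theorem, $Tf=C_d\Phi(b)$ for some $b\in\mathcal K$.

\textbf{Step 2: regrouping.} Fix this $b$, a lattice $\cD_j$, and a cube $Q_0\in\cD_j$ containing $\supp f$. All cubes below belong to $\cD_j$. If $w_Q\neq0$, then either $Q\subset Q_0$ or $Q\supsetneq Q_0$. In the second case put $a_Q=b_Q$, and let $E_Q$ be $Q$ minus its child containing $Q_0$.

Declare $Q_0$ a stopping cube. The stopping children of a stopping cube $S$ are the maximal cubes $P\subset S$ such that
\[
w_P>6w_S\qquad\text{or}\qquad\sum_{R:\ P\subset R\subset S}\lambda_R>6.
\]
If $\pi$ attains $w_S$, then $w_P\leq\ave{f-\pi}_{p,P}$, so the children of the first kind have total measure at most $|S|/6$. By \eqref{eq:carleson} and Chebyshev's inequality, those of the second kind have total measure at most $|S|/3$. The stopping cubes and the ancestors of $Q_0$ therefore form a sparse family $\cS_j$.

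Let $\mathcal C(S)$ be the family of cubes in $S$ that lie in no stopping child of $S$. Then $w_R\leq6w_S$ for $R\in\mathcal C(S)$, and $\sum_{R\in\mathcal C(S)}\lambda_R1_R\leq6$. Define
\[
a_S=w_S^{-1}\sum_{R\in\mathcal C(S)}w_Rb_R,
\]
with $a_S=0$ if $w_S=0$. If $q=1$, then $|a_S|\leq36$. If $q>1$, H\"older's inequality gives, after dropping the terms with $\lambda_R=0$,
\[
\int\Big(\sum_{R\in\mathcal C(S)}|b_R|\Big)^{q'}\leq6^{q'-1}\sum_{R\in\mathcal C(S)}\lambda_R^{1-q'}\int|b_R|^{q'}=6^{q'-1}\sum_{R\in\mathcal C(S)}\lambda_R|R|\leq6^{q'}|S|.
\]
In both cases $\ave{a_S}_{q',S}\leq36$. The series defining $a_S$ converges in $L^1(S)$, so $a_S$ is orthogonal to $\cP_n$. The families $\mathcal C(S)$ partition the dyadic subcubes of $Q_0$. Multiplying all the functions $a_Q$ by $C_d$ and summing over $j$ gives \eqref{eq:atoms}. \qed

\section{Testing conditions for singular integrals and applications}\label{sec:app}

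\subsection{Bumps and the function $T1$}
The following commutator estimate is of a standard type. We include the proof because no smoothness of the kernel is available.

\begin{lem}\label{lem:T1}
Let $T$ be a singular integral operator and $b=T1$. For every $\phi\in\cB(Q)$,
\[
|T\phi-(b-\ave b_Q)\phi|\lesssim C_T\qquad\text{a.e. on }Q.
\]
In particular, $\tau_1(T)\lesssim C_T+\|b\|_\infty$ if $b$ is bounded.
\end{lem}

\begin{proof}
The integral in \eqref{eq:T1} is at most $C_K$ in absolute value, and $|\ave{T1_{3Q}}_Q|\lesssim C_T$ by $L^2$ boundedness. Hence $|T1_{3Q}-(b-\ave b_Q)|\lesssim C_T$ on $Q$. It remains to bound $[T,\phi]1_{3Q}=T\phi-\phi\,T1_{3Q}$ on $Q$.

Let $g$ be bounded and vanish outside $Q$. Divide $Q$ into congruent cubes $R$ of side $\varepsilon\ell(Q)$. Since $[T,\phi]=[T,\phi-\phi(c_R)]$, the $L^2$ bound gives
\[
|\ave{[T,\phi]1_{3R},g1_R}|\lesssim\varepsilon\,C_T\|g\|_\infty|R|.
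\]
The size condition gives
\[
|\ave{[T,\phi]1_{3Q\setminus3R},g1_R}|\leq\frac{C_K}{\ell(Q)}\int_R|g(x)|\int_{3Q}|x-y|^{1-d}\ud y\ud x\lesssim C_K\int_R|g|.
\]
Summing over $R$ and letting $\varepsilon\to0$, we get $|\ave{[T,\phi]1_{3Q},g}|\lesssim C_K\|g\|_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sio}]
(1) Let $T_0=T-\Pi_{v_1}-\Pi^*_{v_2}$, so that $T_01=u_1$ and $T_0^*1=u_2$. Note that $\|v_i\|_{\BMO}\lesssim C_T+\|u_i\|_\infty$. By \eqref{eq:para}, Lemma \ref{lem:T1} and Theorem \ref{thm:main},
\[
\|T_0\|^{m,n}\lesssim C_T+\|T\|^{0,0}+\|u_1\|_\infty+\|u_2\|_\infty.
\]
Since $\Pi_v^*1=0$, Lemma \ref{lem:T1} also gives $\tau_1(\Pi_v^*)\lesssim\|v\|_{\BMO}$. The one-sided parts of Theorem \ref{thm:main} now yield
\[
\|\Pi_{v_1}\|^{0,n}\lesssim\|v_1\|_{\BMO},\qquad\|\Pi_{v_2}^*\|^{m,0}\lesssim\|v_2\|_{\BMO}.
\]
Adding the three estimates proves \eqref{eq:three}.

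(2) By symmetry it suffices to consider $b=T1$. Given a cube $Q$, choose $\phi\in\cB(3Q)$ equal to $1/3$ on $Q$. Lemma \ref{lem:T1} and the bound $|\ave b_Q-\ave b_{3Q}|\lesssim C_T$ show that
\begin{equation}\label{eq:bTphi}
|b-\ave b_Q|\leq3|T\phi|+C_dC_T\qquad\text{a.e. on }Q.
\end{equation}
Let $E=\{x\in Q:|b-\ave b_Q|>t\}$, and suppose that $|E|>0$. Take $g$ with $|g|=1_E$ and $\ave{T\phi,g}=\int_E|T\phi|$. By \eqref{eq:bump1}, both $\Sp^{m,n}(\phi,g)$ and $\Sp^{m,0}(\phi,g)$ are $O(|E|)$. By \eqref{eq:bump0} and the weak type $(1,1)$ of $M$,
\[
\Sp^{0,n}(\phi,g)\lesssim\int_{9Q}M1_E\lesssim\int_0^1\min\Big\{|Q|,\frac{|E|}s\Big\}\ud s=|E|\Big(1+\log\frac{|Q|}{|E|}\Big).
\]
Integrate \eqref{eq:bTphi} over $E$, apply \eqref{eq:three}, and divide by $|E|$. We obtain
\[
t\leq t_0+C_dB_1\log\frac{|Q|}{|E|},\qquad t_0:=C_d(C_T+A+B_1+B_2).
\]
If $B_1>0$, it follows that $|E|\leq e^{-t/(2C_dB_1)}|Q|$ for $t>2t_0$, and Theorem \ref{thm:GJ} applies. If $B_1=0$, then $|b-\ave b_Q|\leq t_0$ almost everywhere on every cube $Q$, so $b\in L^\infty$.
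\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dini}]
The equivalence of (1) and (2) is Theorem \ref{thm:sio} with $B_1=B_2=0$. Theorem \ref{thm:atoms} shows that (2) implies (3). If (3) holds, then $|\ave{a_Q,g}|\leq C|Q|\Omega^n_1(g;Q)$. By \eqref{eq:Lr} we may integrate the expansion against $g$ term by term, and (2) follows.
\end{proof}

\subsection{Rough kernels and local moments}
\begin{proof}[Proof of Corollary \ref{cor:rough}]
Normalize $\|\Theta\|_\infty=1$. By \cite[Theorem A]{CCDO}, $\|T_\Theta\|^{0,0}_{1,p}\leq C_dp'$. The transpose of $T_\Theta$ has the same form, so also $\|T_\Theta\|^{0,0}_{p,1}\leq C_dp'$.

Let $\phi\in\cB(Q)$ and $x\in Q$, and let $B$ be the Euclidean ball of radius $\sqrt d\,\ell(Q)$ centered at the origin. Since $\Theta$ has mean zero,
\[
|T_\Theta\phi(x)|\leq\int_B\frac{|\phi(x-y)-\phi(x)|}{|y|^d}\ud y\leq C_d.
\]
Thus $\tau_p(T_\Theta)\leq\tau_1(T_\Theta)\leq C_d$, and likewise for $T_\Theta^*$. Proposition \ref{prop:upper} with $\delta=1/2$ gives the first assertion.

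For the second we follow the argument of \cite{Li}. Let $f,g$ be bounded and vanish outside $R$. The John--Nirenberg inequality gives $\Omega^1_2(f;Q)\lesssim\|f\|_{\BMO}$ for all $Q$. Since $f=0$ on $3R\setminus R$, it also gives $\ave f_{2,R}\lesssim\|f\|_{\BMO}$. We use the first bound for cubes of side at most $\ell(R)$, and the second together with \eqref{eq:large} for the others. This yields
\[
|\ave{T_\Theta f,g}|\lesssim\Sp^{1,0}_{2,1}(f,g)\lesssim\|f\|_{\BMO}\int_{3R}Mg\lesssim s\|f\|_{\BMO}|R|\ave g_{s',R},
\]
because $\|M\|_{L^{s'}\to L^{s'}}\lesssim s$. Duality proves the claim for bounded $f$. The general case follows by truncating the values of $f$ and using the $L^2$ boundedness of $T_\Theta$ and Fatou's lemma.
\end{proof}

\subsection{Sharpness of the hypotheses}
\begin{rem}
The test in Theorem \ref{thm:main} is not automatic when $q=1$, for any $p$. Let $v\in\BMO\setminus L^\infty$. Then $\|\Pi_v\|^{0,0}_{p,1}\leq\|\Pi_v\|^{0,0}_{1,1}<\infty$, while \eqref{eq:bTphi} shows that $\tau_1(\Pi_v)=\infty$.
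\end{rem}

\begin{rem}
Without the H\"ormander condition, the test cannot be replaced by a bound on $T1$. For a fixed cube $Q$, the operators
\[
T_Nf=1_Q\sum_{j=1}^N\big(\ave f_{2^jQ}-\ave f_{2^{N+j}Q}\big)
\]
satisfy $\|T_N\|^{0,0}\leq1$ and $T_N1=0$. If $\phi\in\cB(3\cdot2^NQ)$ equals $1/3$ on $2^NQ$, then $|T_N\phi|\geq N/3-C_d$ on $Q$. Hence $\|T_N\|^{1,0}\to\infty$ by Theorem \ref{thm:main}.
\end{rem}

\begin{rem}\label{rem:perc}
In Corollary \ref{cor:dini}, one cannot replace $\Omega_1^m(f;Q)$ by the percentile oscillation $\ave f^\natural_{m,Q}$ of \cite{DP}. This coefficient vanishes when $f=0$ on $3Q$. It is bounded by a constant times a fixed percentile on $Q$ of a smooth grand maximal function of $f$; see \cite[Section 2]{DP}.

Let $T$ be multiplication by $1_{\{x_1>0\}}$, so that $K=0$ and $T1=T^*1\in L^\infty$. Take $a\in C_c^\infty$ with $\int a=0$ and $\int_{x_1>0}a=1$, and put $f_\varepsilon=\varepsilon^{-d}a(\cdot/\varepsilon)$. Let $g\in C_c^\infty$ equal one near the origin. Then $\ave{Tf_\varepsilon,g}=1$ for small $\varepsilon$.

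By cancellation, the smooth maximal function of $f_\varepsilon$ is $O(\varepsilon^s|x|^{-d-s})$ for some $s>0$. Hence $\ave{f_\varepsilon}^\natural_{m,Q}=O(\varepsilon^s\ell(Q)^{-d-s})$. If $\ave{f_\varepsilon}^\natural_{m,Q}\,\Omega(g;Q)\neq0$, then $3Q$ meets $\supp f_\varepsilon$ and $g$ is not constant on $Q$, so $\ell(Q)$ is bounded below uniformly for small $\varepsilon$. A sparse family contains boundedly many such cubes in each dyadic range of side lengths. Therefore
\[
\sup_{\cS\text{ sparse}}\sum_{Q\in\cS}|Q|\ave{f_\varepsilon}^\natural_{m,Q}\,\Omega(g;Q)=O(\varepsilon^s),
\]
and this form does not dominate $\ave{Tf_\varepsilon,g}$.
\end{rem}

\end{document}
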